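\documentclass{amsart}

\usepackage{geometry, amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}

\title[Uniqueness and multiplicity in Steiner symmetric sets]{Uniqueness and multiplicity of Poincar\'e-Sobolev extremals\\ in Steiner symmetric sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the positive finite energy solutions of $-\Delta_p u=u^{q-1}$ in a Steiner symmetric open set, for subcritical exponents $q>p$. In the plane there is exactly one, up to translations in the case of a strip. This holds for all $1<p<q<p^*$, and the set may be unbounded and irregular. In particular, the sharp Poincar\'e-Sobolev constant has a unique positive extremal, with the same proviso. We also prove that the maximum of the solution strictly decreases when the set is enlarged. The uniqueness theorem fails in every dimension $N\ge 3$: for suitable $p$ and $q$ close to $1$, we construct bounded Steiner symmetric sets with analytic boundary which have arbitrarily many extremals.
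\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{A starting point: discs, squares and strips}
Throughout the paper the exponents satisfy
\begin{equation}
\label{pq}
1<p<q<p^*,\qquad \text{where}\ p^*=\frac{N\,p}{N-p}\ \text{ if } p<N,\qquad p^*=\infty\ \text{ if } p\ge N.
\end{equation}
By a {\it positive solution} in an open set $\Omega\subseteq\R^N$ we mean a weak solution of the Lane-Emden problem
\begin{equation}
\label{LE}
-\Delta_p u=u^{q-1}\quad\text{in}\ \Omega,\qquad u\in W^{1,p}_0(\Omega),\qquad u\ge 0,\qquad u\not\equiv 0.
\end{equation}
The main examples come from the sharp Poincar\'e-Sobolev constant
\[
\lambda_{p,q}(\Omega)=\inf_{\varphi\in W^{1,p}_0(\Omega)}\left\{\int_\Omega|\nabla\varphi|^p\,dx\,:\,\|\varphi\|_{L^q(\Omega)}=1\right\}.
\]
Its minimizers are called {\it extremals}. A non-negative extremal becomes a positive solution after multiplication by $\lambda_{p,q}(\Omega)^{1/(q-p)}$.

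In a ball, problem \eqref{LE} has only one radial solution, see \cite{GNN, AY}. Indeed, after a dilation any two of them take the same value at the center, and then they solve the same Cauchy problem. This argument is not available in a square. For $p=2$, Dancer \cite[Theorem 5]{Da1} proved uniqueness in bounded planar domains which are symmetric and convex in two orthogonal directions. Another proof is due to Damascelli, Grossi and Pacella \cite[Theorem 4.1]{DGP}. Still for $p=2$, in bounded planar convex sets the extremal is unique by \cite{Lin, BF}, and uniqueness among all positive solutions has very recently been obtained in \cite{BCDT, CLPZZ}.

Much less is available when $p\not=2$, since the linearized operator degenerates at the critical points of $u$. The non-radial results in the literature that we know of concern extremals, with $q$ close to $p$ (see \cite{BL}) or $q=\infty$ (see \cite{HL} and \cite[Theorem 5.2]{BBP}). Unbounded sets are a further source of difficulties. For the strip $\R\times(-1,1)$ and $p=2$, a solution was found in \cite{AT, BBT} in connection with solitary waves, and an argument for its uniqueness is sketched in \cite[page 665]{Da2}.

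\subsection{Main results}
An open set $\Omega\subseteq\R^N$ is {\it Steiner symmetric} if it is symmetric about every coordinate hyperplane and convex in every coordinate direction. Equivalently,
\begin{equation}
\label{steiner}
x\in\Omega\quad\text{and}\quad |y_i|\le |x_i|\ \text{ for } i=1,\dots,N\qquad\Longrightarrow\qquad y\in\Omega.
\end{equation}
We write $\mathfrak{S}^N$ for the class of these sets, with $\emptyset$ and $\R^N$ excluded. A non-negative function is {\it Steiner symmetric} if, for every $i$, it is even in $x_i$ and non-increasing in $|x_i|$.

Brasco, Briani and Prinari \cite{BBP} proved that $\lambda_{p,q}(\Omega)$ is attained for every $\Omega\in\mathfrak{S}^N$. They left uniqueness as an open problem, see \cite[Remark 1.3]{BBP}. We show that a uniqueness theorem as general as their existence theorem holds for $N=2$, and in no higher dimension. The following statement gathers Theorems \ref{teo:unique} and \ref{teo:many}.

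\begin{main}
\ \par
\noindent {\rm (A)} Let $N=2$, let $p,q$ satisfy \eqref{pq} and let $\Omega\in\mathfrak{S}^2$. Then \eqref{LE} has exactly one Steiner symmetric solution $u_\Omega$. There is no other solution, unless $\Omega$ is a strip, in which case the solutions are the translates of $u_\Omega$ along the strip. Moreover, for $\Omega,\Omega'\in\mathfrak{S}^2$ we have
\begin{equation}
\label{monotone}
\Omega\subsetneq\Omega'\qquad\Longrightarrow\qquad \|u_{\Omega'}\|_{L^\infty(\Omega')}<\|u_\Omega\|_{L^\infty(\Omega)}.
\end{equation}
\noindent {\rm (B)} Let $N\ge 3$ and $k\ge 2$. There exist $p,q$ satisfying \eqref{pq} and a bounded set $\Omega\in\mathfrak{S}^N$, with real analytic boundary, such that $\lambda_{p,q}(\Omega)$ has at least $k$ distinct Steiner symmetric extremals.
\end{main}

Part (A) applies to squares, strips and infinite crosses, and also to sets with cusps or with infinitely many reentrant corners.

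\begin{rem}[Extremals in the plane]
An extremal in a connected set has constant sign, by the strong minimum principle applied to its modulus. Thus, for $\Omega\in\mathfrak{S}^2$, the extremal of $\lambda_{p,q}(\Omega)$ is unique up to the sign, and up to translations in the case of a strip.
\end{rem}

\begin{rem}[A sharp a priori bound]
By \cite[Lemma 3.3]{BBP}, a set $\Omega\in\mathfrak{S}^2$ has finite inradius $r_\Omega$ and contains the centered disc $B_{r_\Omega}$. Then \eqref{monotone} and scaling give
\[
\|u\|_{L^\infty(\Omega)}\le r_\Omega^{-\frac{p}{q-p}}\,\|u_{B_1}\|_{L^\infty(B_1)},
\]
for every positive solution $u$, with equality only if $\Omega$ is a disc.
\end{rem}

\begin{rem}[Scope of the counter-example]
The sets of part (B) are solids of revolution. Given $\varepsilon>0$, they can be taken between an ellipsoid $\mathcal{O}$ and its dilation $(1+\varepsilon)\,\mathcal{O}$. However, we do not obtain convex examples, and our exponents are close to $1$. In particular, we prove nothing about $p=2$ in dimension $N\ge 3$, where Dancer's conjecture predicts uniqueness in bounded convex sets (see \cite{BCDT, CLPZZ}).
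\end{rem}

\subsection{Some comments on the proofs}
For part (A) we recover the argument used in the ball. Take two Steiner symmetric solutions $u$ and $v$, in two {\it nested} sets. We prove that
\begin{equation}
\label{shooting}
u(0)=v(0)\qquad\Longrightarrow\qquad u\equiv v.
\end{equation}
Since the two sets may be different, uniqueness follows by a dilation. We need no non-degeneracy, no continuation in the exponents and no Poho\v{z}aev identity.

For $p=2$ and a single bounded domain, \eqref{shooting} is in \cite{DGP}. From that paper we take the idea that each component of $\{u\not=v\}$ should meet both axes, and thus surround the origin. We prove this in a different way. If a component misses an axis, we cut out two pieces of the graphs of $u$ and $v$ and slide them towards each other by a small amount $t$. The sum of the energies does not change, but the new graphs have corners, and the equation shows that these cost an energy of order $t$. This combines the sliding method of Berestycki and Nirenberg \cite{BN} with the energy argument behind Brock's symmetry results \cite{Br}. It requires no information on the gradients near the boundary.

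We also have to prove that all positive solutions are symmetric. For this we use Brock's continuous symmetrization, together with the connectedness of $\{\nabla u\not=0\}$. The latter is due to Damascelli and Sciunzi \cite{DS} for smooth bounded domains, and we extend it to every $\Omega\in\mathfrak{S}^2$.

For part (B) we start from $p=1$, where extremals correspond to sets minimizing an isoperimetric ratio, as in \cite{KF}. We place $k$ concentric bumps, very low and of very different widths, on a very flat ellipsoid. A flat set pays for its rim, and for $N\ge 3$ this cost increases with the radius. As a result, the radius of an optimal set is comparable to the width of one of the bumps. This persists for $p$ close to $1$. The Knaster-Kuratowski-Mazurkiewicz Lemma then provides heights of the bumps for which all the $k$ possibilities occur.

\subsection{Plan of the paper}
Section \ref{sec:2} collects the notation and the basic properties of solutions. In Section \ref{sec:3} we study the set where the gradient does not vanish, and in Section \ref{sec:4} we prove symmetry. Parts (A) and (B) are proved in Sections \ref{sec:5} and \ref{sec:6}, respectively. The last section does not depend on Sections \ref{sec:3}--\ref{sec:5}.

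\section{Preliminaries}
\label{sec:2}

\subsection{Notation}
We denote by $1_E$, $|E|$ and $P(E)$ the characteristic function, the measure and the distributional perimeter of a set $E$. Functions in $W^{1,p}_0(\Omega)$ are extended by zero, and integrals with no specified domain are over the whole space. For a positive solution $u$ in $\Omega$, the {\it regular set} is
\[
\mathcal{R}_u=\{x\in\Omega\,:\,\nabla u(x)\not=0\}.
\]
For every $\ell>0$, the function
\begin{equation}
\label{scaling}
u_\ell(x)=\ell^{-\frac{p}{q-p}}\,u\left(\frac{x}{\ell}\right)
\end{equation}
is a positive solution in $\ell\,\Omega$.

\subsection{Two elementary facts}
By \eqref{steiner}, every $\Omega\in\mathfrak{S}^N$ is starshaped with respect to the origin, and a Steiner symmetric function is non-increasing along the rays from the origin. We will combine this with the following observation:
\begin{equation}
\label{ray}
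\text{each point of a bounded open set $O$ lies on a segment joining $0$ to a point of $\partial O$.}
\end{equation}
Next, let $\phi\in W^{1,p}(\R^N)$ be continuous and vanishing at infinity, and let $G$ be an open set with $\phi\le 0$ on $\partial G$. If we set $G^+=G\cap\{\phi>0\}$, then
\begin{equation}
\label{cut}
\phi\,1_{G^+}\in W^{1,p}_0(G^+)\cap C^0(\R^N)\qquad\text{and}\qquad \nabla(\phi\,1_{G^+})=1_{G^+}\,\nabla\phi.
\end{equation}
This follows by letting $\varepsilon\to0$ in the functions $(\phi-\varepsilon)_+\,1_G$, which have compact support in $G^+$.

\subsection{Positive solutions}

\begin{lm}
\label{lm:basic}
Let $u$ be a positive solution in $\Omega\in\mathfrak{S}^N$. Then:
\begin{itemize}
\item[{\it (i)}] $u\in C^0(\R^N)\cap C^1(\Omega)$ and $\{u>0\}=\Omega$;
\item[{\it (ii)}] $u$ decays exponentially at infinity and $(1+|x|)\,|\nabla u|\in L^1(\R^N)$;
\item[{\it (iii)}] $u$ is real analytic in $\mathcal{R}_u$, and $\mathcal{R}_u$ is dense in $\Omega$.
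\end{itemize}
In particular, $\{u\ge s\}$ is a compact subset of $\Omega$ for every $s>0$.
\end{lm}
\begin{proof}
Boundedness and exponential decay follow from \cite[Proposition 3.4, Lemma 2.3 \& Theorem 7.3]{BBP}. We have $u\in C^{1,\alpha}_{\rm loc}(\Omega)$ by \cite{DiB, To} and $u>0$ in $\Omega$ by \cite{Va}. The complement of $\Omega$ has density at least $2^{-N}$ in every ball centered on $\partial\Omega$, see \cite[Lemma 3.3]{BBP}. Thus $u$ attains its boundary values continuously, by \cite{GZ}.

By testing the equation with $u\,\eta^p$, we get
\[
\int|\nabla u|^p\,\eta^p\,dx\le C\int\big(u^p\,|\nabla\eta|^p+u^q\,\eta^p\big)\,dx.
\]
The choice $\eta=\min\{1,(|x|-R)_+\}$ shows that $\|\nabla u\|_{L^p(\{|x|>R\})}$ decays exponentially in $R$. H\"older's inequality on annuli then completes the proof of {\it (ii)}.

In $\mathcal{R}_u$ the equation is locally uniformly elliptic, with analytic structure. Hence $u$ is smooth there by Schauder theory, and analytic by \cite{Mo}. Finally, $\nabla u$ can not vanish on an open subset of $\Omega$, because $u^{q-1}>0$.
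\end{proof}

\begin{rem}
\label{rem:linear}
Let $u,v$ be positive $C^1$ solutions of the equation near a point $y$, with $\nabla u(y)=\nabla v(y)\not=0$. In a neighborhood of $y$ we have
\[
-\mathrm{div}\big(\mathbf{A}(x)\,\nabla(u-v)\big)=u^{q-1}-v^{q-1}.
\]
Here $\mathbf{A}(x)$ is the average of the Hessian of $|\xi|^p/p$ over the segment from $\nabla v(x)$ to $\nabla u(x)$, thus it is smooth and uniformly elliptic. The strong minimum principle and Hopf's Lemma then apply to $u-v$ near $y$, on open sets where $u\ge v$.
\end{rem}

We introduce the energy and the excess function
\[
\mathfrak{F}(\varphi)=\frac{1}{p}\int|\nabla\varphi|^p\,dx-\frac{1}{q}\int|\varphi|^q\,dx,\qquad
\mathcal{E}(\xi,\zeta)=\frac{|\xi|^p}{p}-\frac{|\zeta|^p}{p}-\langle|\zeta|^{p-2}\,\zeta,\xi-\zeta\rangle.
\]
The function $\mathcal{E}$ is continuous and non-negative, and it vanishes only for $\xi=\zeta$.

\begin{lm}
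\label{lm:energy}
Let $u$ be a positive solution in $\Omega\in\mathfrak{S}^N$. Let $\{U_t\}_{t>0}\subseteq W^{1,p}_0(\Omega)$ satisfy
\[
\|U_t-u\|_{L^1(\Omega)}=O(t)\qquad\text{and}\qquad\|U_t-u\|_{L^\infty(\Omega)}=o(1),\qquad\text{as}\ t\to0^+.
\]
Then
\[
\mathfrak{F}(U_t)-\mathfrak{F}(u)=\int\mathcal{E}(\nabla U_t,\nabla u)\,dx+o(t).
\]
\end{lm}
\begin{proof}
By testing the equation with $U_t-u$, we obtain
\[
\mathfrak{F}(U_t)-\mathfrak{F}(u)=\int\mathcal{E}(\nabla U_t,\nabla u)\,dx-\int\left[\frac{|U_t|^q}{q}-\frac{u^q}{q}-u^{q-1}\,(U_t-u)\right]dx.
\]
The function $\tau\mapsto|\tau|^{q-2}\,\tau$ is uniformly continuous on bounded intervals. Thus the last integral is $o(1)\,\|U_t-u\|_{L^1(\Omega)}$.
\end{proof}

\section{The regular set}
\label{sec:3}

From here to the end of Section \ref{sec:5} we take $N=2$. The first estimate is a local form of those in \cite{DS}, and we include its short proof.

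\begin{lm}
\label{lm:hessian}
Let $u$ be a positive solution in $\Omega\in\mathfrak{S}^2$. For every compact set $K\subseteq\Omega$ we have
\[
\int_{K\cap\mathcal{R}_u}\big(1+|\nabla u|^{p-2}\big)\,|D^2u|\,dx<+\infty.
\]
\end{lm}
\begin{proof}
In $\mathcal{R}_u$, each derivative $\partial_i u$ solves
\begin{equation}
\label{derivative}
-\mathrm{div}\big(\mathbf{A}_u\,\nabla\partial_iu\big)=(q-1)\,u^{q-2}\,\partial_iu,
\end{equation}
where $\mathbf{A}_u$ is a symmetric matrix with eigenvalues $|\nabla u|^{p-2}$ and $(p-1)\,|\nabla u|^{p-2}$. We set
\[
\beta=(2-p)_+\in[0,1)\qquad\text{and}\qquad G_\varepsilon(\tau)=\mathrm{sign}(\tau)\,\big(|\tau|^{1-\beta}-\varepsilon\big)_+,
\]
and we take $\eta\in C^\infty_0(\Omega)$ with $\eta=1$ on $K$. The function $\eta^2\,G_\varepsilon(\partial_iu)$ is Lipschitz, with compact support in $\mathcal{R}_u$. We insert it in \eqref{derivative} and use Young's inequality. This gives
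\[
\int_{\{|\partial_iu|^{1-\beta}>\varepsilon\}}\eta^2\,\frac{|\nabla u|^{p-2}}{|\partial_iu|^{\beta}}\,|\nabla\partial_iu|^2\,dx\le C\int\big(|\nabla\eta|^2\,|\nabla u|^{p-\beta}+\eta^2\,u^{q-2}\,|\nabla u|^{2-\beta}\big)\,dx.
\]
The right-hand side is finite and independent of $\varepsilon$. We let $\varepsilon\to0$ and recall that $\nabla\partial_iu=0$ almost everywhere on $\mathcal{R}_u\cap\{\partial_iu=0\}$. After summing over $i$, we get
\[
\int_{K\cap\mathcal{R}_u}|\nabla u|^{p-2-\beta}\,|D^2u|^2\,dx<+\infty.
\]
Since $u$ has a positive minimum on $K$, the equation gives $1\le C\,|\nabla u|^{p-2}\,|D^2u|$ on $K\cap\mathcal{R}_u$. It follows that $|\nabla u|^{-\beta}\,|D^2u|$ is summable on this set. We conclude by observing that $1+|\nabla u|^{p-2}\le C\,|\nabla u|^{-\beta}$ there.
\end{proof}

This estimate yields a weak Morse-Sard property, in the spirit of \cite{BKK}.

\begin{lm}
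\label{lm:sard}
Let $u$ be a positive solution in $\Omega\in\mathfrak{S}^2$. For almost every $s>0$, each connected component $\Gamma$ of $\{u=s\}\cap\mathcal{R}_u$ is an analytic Jordan curve. The region $J$ enclosed by $\Gamma$ is a connected component of $\{u>s\}$, and $u<s$ at all points outside $\overline{J}$ which are close enough to $\Gamma$.
\end{lm}
\begin{proof}
We apply Lemma \ref{lm:hessian} with $K=\{u\ge1/n\}$, for $n\ge 1$. By the Coarea Formula, we get
\[
\int_{\{u=s\}\cap\mathcal{R}_u}\frac{|D^2u|}{|\nabla u|}\,d\mathcal{H}^1<+\infty,\qquad\text{for almost every}\ s>0.
\]
We fix such a level. A component $\Gamma$ is an embedded analytic curve, relatively closed in $\mathcal{R}_u$, along which $\log|\nabla u|$ has finite variation. Thus $|\nabla u|$ is bounded away from zero on $\Gamma$, and the compact set $\overline\Gamma\subseteq\{u=s\}$ is contained in $\mathcal{R}_u$. Hence $\Gamma$ is compact, that is, it is a Jordan curve.

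Each point outside $\Omega$ is the endpoint of a half-line which does not meet $\Omega$. Therefore $\overline J\subseteq\Omega$, and the strong minimum principle gives $u>s$ in $J$. The remaining assertions follow, because $u=s$ and $\nabla u\not=0$ on $\Gamma=\partial J$.
\end{proof}

\begin{prop}
\label{prop:connected}
Let $u$ be a positive solution in $\Omega\in\mathfrak{S}^2$. Then $\mathcal{R}_u$ is connected.
\end{prop}
\begin{proof}
Let $\mathcal{C}$ be a component of $\mathcal{R}_u$. We first show that $\inf_{\mathcal{C}}u=0$. Otherwise $\overline{\mathcal{C}}$ is a compact subset of $\Omega$ and $\nabla u=0$ on $\partial\mathcal{C}$. We can then test the equation with
\[
\varphi_\varepsilon=\min\left\{1,\left(\frac{|\nabla u|}{\varepsilon}-1\right)_+\right\}1_{\mathcal{C}},
\]
and obtain
\[
\int_{\mathcal{C}}u^{q-1}\,\varphi_\varepsilon\,dx\le2\int_{\mathcal{C}\cap\{\varepsilon<|\nabla u|<2\,\varepsilon\}}|\nabla u|^{p-2}\,|D^2u|\,dx.
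\]
As $\varepsilon\to0$, the right-hand side vanishes by Lemma \ref{lm:hessian}, while the left-hand side has a positive limit. This is a contradiction.

Now take $x_0\in\mathcal{C}$ and a level $0<s<u(x_0)$ as in Lemma \ref{lm:sard}. There is a path in $\mathcal{C}$ from $x_0$ to a point where $u<s$. Its first point at level $s$ lies on a Jordan curve $\Gamma\subseteq\{u=s\}\cap\mathcal{C}$. By Lemma \ref{lm:sard}, the preceding part of the path is enclosed by $\Gamma$. Thus the component of $\{u>s\}$ containing $x_0$ has its boundary in $\mathcal{C}$.

Any two points of $\mathcal{R}_u$ can be joined by a path in $\Omega$, so they belong to the same component of $\{u>s\}$ for all small $s$. By what we have just proved, they belong to the same component of $\mathcal{R}_u$.
\end{proof}

\begin{coro}[Unique continuation]
\label{coro:UC}
Let $u,v$ be positive solutions in two sets of $\mathfrak{S}^2$, possibly composed with isometries of the plane. If $u=v>0$ on a non-empty open set, then $u\equiv v$ in $\R^2$.
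\end{coro}
\begin{proof}
The points of $\mathcal{R}_u$ near which $u\equiv v$ form an open set, which is not empty since $\mathcal{R}_u$ is dense. If $y\in\mathcal{R}_u$ is in its closure, then $v(y)=u(y)>0$ and $\nabla v(y)=\nabla u(y)\not=0$. Both functions are thus analytic in a disc centered at $y$, and they coincide there. By Proposition \ref{prop:connected} we get $u=v$ on $\mathcal{R}_u$, hence on $\{u>0\}$. In the same way, $u=v$ on $\{v>0\}$.
\end{proof}

\section{Symmetry}
\label{sec:4}

\subsection{Continuous Steiner symmetrization}
We recall what we need from \cite{Br}. For $t\ge0$, Brock defines a map $E\mapsto E^t$ on the subsets of $\R$ with finite measure. It preserves measure and inclusions, and it sends the interval with center $c$ to the interval of the same length with center $e^{-t}\,c$. Let $f\ge0$ be a continuous function on $\R^2$ vanishing at infinity. By applying this map to each horizontal section of each set $\{f>s\}$, one obtains the superlevel sets of a function $f^t$. This is equimeasurable with $f$, and $(\psi\circ f)^t=\psi\circ f^t$ for every continuous non-decreasing $\psi$ with $\psi(0)=0$.

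The following results are in \cite[Sections 2--4 \& Theorem 6.2]{Br}.

\begin{teo}[Brock]
\label{teo:brock}
Let $1<p<\infty$ and let $f\ge0$ be a Lipschitz function with compact support. Then $f^t$ is Lipschitz, and
\[
\|f^t-f\|_{L^\infty(\R^2)}=O(t),\qquad\int|\nabla f^t|^p\,dx\le\int|\nabla f|^p\,dx.
\]
Suppose in addition that $f$ is $C^1$ on $\{0<f<\max f\}$ and that
\[
\int|\nabla f|^p\,dx-\int|\nabla f^t|^p\,dx=o(t),\qquad\text{as}\ t\to0^+.
\]
Let $x$ be a point with $0<f(x)<\max f$ and $\partial_1f(x)>0$. Let $\widetilde x$ be the first point on the half-line $\{x+\tau\,\e_1:\tau>0\}$ where $f$ takes the value $f(x)$. Then
\begin{equation}
\label{localsym}
\partial_1f(\widetilde x)=-\partial_1f(x)\qquad\text{and}\qquad\partial_2f(\widetilde x)=\partial_2f(x).
\end{equation}
\end{teo}

\subsection{Symmetry of positive solutions}

\begin{prop}
\label{prop:symmetry}
Let $u$ be a positive solution in $\Omega\in\mathfrak{S}^2$. Then $u$ is Steiner symmetric, possibly after a translation along $\Omega$ when this is a strip.
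\end{prop}
\begin{proof}
{\it Step 1: $u$ satisfies \eqref{localsym}.} For $\varepsilon>0$, the function $(u-\varepsilon)_+$ is Lipschitz and supported in
\[
\{(\tau\,x_1,x_2)\,:\,|\tau|\le1,\ u(x)\ge\varepsilon\}.
\]
This is a compact subset of $\Omega$, which the symmetrization leaves unchanged. Thus $(u^t-\varepsilon)_+$ is Lipschitz and supported in the same set, and the $L^p$ norm of its gradient is at most that of $\nabla u$. By letting $\varepsilon\to0$, we get $u^t\in W^{1,p}_0(\Omega)$. We also have $|u^t-u|\le\varepsilon+C_\varepsilon\,t$, so that $u^t\to u$ uniformly as $t\to0^+$.

An interval with center $x_1$ moves by at most $t\,|x_1|$. Since inclusions are preserved, this implies
\[
u^t(x)\ge\min_{|\tau|\le t}u((1+\tau)\,x_1,x_2)\ge u(x)-\int_{-t}^t|x_1|\,|\partial_1u((1+\tau)\,x_1,x_2)|\,d\tau,
\]
almost everywhere. By equimeasurability and Lemma \ref{lm:basic}, for $t\le1/2$ we obtain
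\[
\int|u^t-u|\,dx=2\int(u-u^t)_+\,dx\le16\,t\int|x|\,|\nabla u|\,dx=O(t).
\]
Lemma \ref{lm:energy} now applies. As $u^t$ and $u$ have the same $L^q$ norm, it gives
\[
\int|\nabla u|^p\,dx-\int|\nabla u^t|^p\,dx\le o(t).
\]
We split both integrals at the level $\varepsilon$. The levels below $\varepsilon$ give a non-negative contribution to the left-hand side: it is enough to apply Theorem \ref{teo:brock} to $\min\{(u-\delta)_+,\varepsilon-\delta\}$ and let $\delta\to0$. Therefore $(u-\varepsilon)_+$ satisfies all the assumptions of Theorem \ref{teo:brock}. Since $\varepsilon$ is arbitrary, $u$ satisfies \eqref{localsym} at every $x\in\Omega$ with $\partial_1u(x)>0$.
\vskip.2cm\noindent
{\it Step 2: conclusion.} Points with $\partial_1u>0$ exist, since $u$ vanishes at infinity. Let $x$ be one of them. We have $\partial_1u(\widetilde x)<0$, and $u>u(x)$ between $x$ and $\widetilde x$. By the Implicit Function Theorem, for $y$ close to $x$ we can write $\widetilde y=(\xi(y),y_2)$, with $\xi$ of class $C^1$. By differentiating the identity $u(\xi(y),y_2)=u(y)$ and using \eqref{localsym}, we find $\nabla\xi=(-1,0)$. Thus there is $d_1>x_1$ such that
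\[
u(2\,d_1-y_1,y_2)=u(y_1,y_2),
\]
for $y$ close to $x$. By Corollary \ref{coro:UC}, this holds in the whole plane.

The number $d_1$ does not depend on $x$, since two parallel axes of symmetry would make $u$ periodic. Consequently $\partial_1u\le0$ in $\Omega\cap\{x_1>d_1\}$. If $d_1\not=0$, then $\Omega=\{u>0\}$ is symmetric about both $\{x_1=0\}$ and $\{x_1=d_1\}$, hence periodic in $x_1$. By \eqref{steiner}, it is then a horizontal strip. The same argument applies to the second variable.
\end{proof}

\begin{coro}
\label{coro:shape}
Let $u$ be a Steiner symmetric positive solution in $\Omega\in\mathfrak{S}^2$. Then:
\begin{itemize}
\item[{\it (i)}] $\partial_iu<0$ in $\mathcal{R}_u\cap\{x_i>0\}$, for $i=1,2$;
\item[{\it (ii)}] for almost every $0<s<u(0)$, the set $\{u=s\}$ is an analytic Jordan curve contained in $\mathcal{R}_u$.
\end{itemize}
\end{coro}
\begin{proof}
Suppose that $\partial_iu$ vanishes at a point of $\mathcal{R}_u\cap\{x_i>0\}$. By \eqref{derivative} and the strong maximum principle, it vanishes nearby. Analyticity and Proposition \ref{prop:connected} give $\partial_iu=0$ on $\mathcal{R}_u$, hence on $\Omega$. This is impossible, because $u$ is continuous and vanishes outside $\Omega$ and at infinity.

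Since $\mathcal{R}_u$ is connected and dense, $u$ takes on it every value $0<s<u(0)$. For almost every such $s$, Lemma \ref{lm:sard} provides a curve $\Gamma=\partial J$ such that $\overline J$ is relatively open and closed in $\{u\ge s\}$. The latter set is starshaped. Thus $\{u\ge s\}=\overline J$ and $\{u=s\}=\Gamma$.
\end{proof}

We say that $s$ is a {\it good level} for $u$ if it has the property in {\it (ii)}.

\section{Proof of the Main Theorem: uniqueness}
\label{sec:5}

In the next two subsections, $u$ and $v$ are Steiner symmetric positive solutions in $\Omega\in\mathfrak{S}^2$ and $\Omega'\in\mathfrak{S}^2$, respectively.

\subsection{The components of $\{u\not=v\}$}

\begin{prop}
\label{prop:sliding}
Let $D$ be a connected component of $\{u\not=v\}$ contained in $\Omega\cap\Omega'$. Then $D$ meets both coordinate axes.
\end{prop}
\begin{proof}
We argue by contradiction. By symmetry, we can suppose that $u>v$ in $D$ and that $D\subseteq\{x_1>0\}$.
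\vskip.2cm\noindent
{\it Step 1: sliding.} For $t>0$ we set
\[
D_t=\{x\in D\,:\,u(x+t\,\e_1)>v(x)\}\qquad\text{and}\qquad D_t'=D_t+t\,\e_1.
\]
If $x\in D_t$ and $0\le\tau\le t$, then by monotonicity
\[
u(x+\tau\,\e_1)\ge u(x+t\,\e_1)>v(x)\ge v(x+\tau\,\e_1).
\]
The whole segment from $x$ to $x+t\,\e_1$ is thus contained in $D$, and so $D'_t\subseteq D$. On $\partial D$ we have $u(\cdot+t\,\e_1)\le u=v$. By \eqref{cut}, the three functions
\[
w=(u-v)\,1_D,\qquad w_t=\big(u(\cdot+t\,\e_1)-v\big)\,1_{D_t},\qquad w'_t=w_t(\cdot-t\,\e_1)
\]
are continuous and belong to $W^{1,p}_0(D)$. We define
\[
U_t=u-w+w_t\in W^{1,p}_0(\Omega)\qquad\text{and}\qquad V_t=v+w-w_t'\in W^{1,p}_0(\Omega').
\]
More explicitly,
\[
U_t=\left\{\begin{array}{ll}u,&\text{outside}\ D,\\ v,&\text{in}\ D\setminus D_t,\\ u(\cdot+t\,\e_1),&\text{in}\ D_t,\end{array}\right.
\qquad
V_t=\left\{\begin{array}{ll}v,&\text{outside}\ D,\\ u,&\text{in}\ D\setminus D'_t,\\ v(\cdot-t\,\e_1),&\text{in}\ D'_t,\end{array}\right.
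\]
and the gradients are given almost everywhere by the same formulas. The third piece of $U_t$ is a translate of $u|_{D'_t}$, and the third piece of $V_t$ is a translate of $v|_{D_t}$. Every portion of $u$ and of $v$ is therefore used exactly once, and
\begin{equation}
\label{same}
\mathfrak{F}(U_t)+\mathfrak{F}(V_t)=\mathfrak{F}(u)+\mathfrak{F}(v).
\end{equation}
We next observe that
\[
|w-w_t|\le|u-u(\cdot+t\,\e_1)|,\qquad|w-w_t'|\le|w-w(\cdot-t\,\e_1)|+|w-w_t|(\cdot-t\,\e_1).
\]
By Lemma \ref{lm:basic}, the functions $u$ and $w$ are uniformly continuous and have summable gradients. Thus $U_t-u$ and $V_t-v$ are $O(t)$ in $L^1$ and $o(1)$ in $L^\infty$. We apply Lemma \ref{lm:energy} to both families and use \eqref{same}. Since $\mathcal{E}\ge0$, we get
\begin{equation}
\label{small}
\int_{D\setminus D_t}\mathcal{E}(\nabla v,\nabla u)\,dx\le\int\mathcal{E}(\nabla U_t,\nabla u)\,dx+\int\mathcal{E}(\nabla V_t,\nabla v)\,dx=o(t).
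\end{equation}
{\it Step 2: a transversal crossing.} The set $\mathcal{R}_u$ is connected, it meets $D$ and it is not contained in $D$. Hence it contains a point of $\partial D$. We take $z\in D$ very close to this point and consider the largest open disc $B\subseteq D$ centered at $z$. Then $\partial B$ touches $\partial D$ at some $y\in\mathcal{R}_u$, and $v(y)=u(y)>0$.

We have $\nabla u(y)\not=\nabla v(y)$, as otherwise Remark \ref{rem:linear} would apply and Hopf's Lemma would be violated. Since $u-v>0$ in $B$, the vector $\nabla(u-v)(y)$ is a positive multiple of $z-y$. This forces $y_1>0$. Indeed, if $y_1=0$ then $z-y$ would be parallel to $\e_1$, because $B\subseteq\{x_1>0\}$, while $\partial_1(u-v)(y)=0$ by evenness. Corollary \ref{coro:shape} now gives $\partial_1u(y)<0$.
\vskip.2cm\noindent
{\it Step 3: conclusion.} By Step 2, we can use $u-v$ as one of two local $C^1$ coordinates at $y$. We thus find a neighborhood $\mathcal{U}$ of $y$ and a constant $c>0$ such that $\mathcal{U}\cap\{u>v\}\subseteq D$ and
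\[
\mathcal{E}(\nabla v,\nabla u)\ge c,\qquad u(\cdot+t\,\e_1)\le u-c\,t,\qquad\text{in}\ \mathcal{U},
\]
for all small $t$. Then $D\setminus D_t$ contains the layer $\mathcal{U}\cap\{0<u-v<c\,t\}$, whose area is bounded from below by a positive multiple of $t$. This contradicts \eqref{small}.
\end{proof}

\begin{coro}
\label{coro:loop}
Let $D$ be as in Proposition \ref{prop:sliding}, with $0\not\in D$. Then there is a bounded open set $O$ such that $0\in O$ and $\partial O\subseteq D$.
\end{coro}
\begin{proof}
Each coordinate reflection permutes the components of $\{u\not=v\}$ and fixes a point of $D$. Thus $D$ is invariant under both reflections. We join the two axes by a path in $D$ and take its image under $x\mapsto(|x_1|,|x_2|)$. The new path is still in $D$, and it joins the two positive half-axes within the closed first quadrant. Together with its reflected copies, it forms a closed curve $\gamma\subseteq D$ which winds once around the origin. We take as $O$ the component of $\R^2\setminus\gamma$ containing the origin.
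\end{proof}

\subsection{Solutions with the same maximum}
Near the maximum, the function $u-s$ solves an equation with a subhomogeneous right-hand side. This gives a comparison principle of the type considered in \cite{DiS}, which we can make strict by a dilation.

\begin{lm}
\label{lm:top}
Suppose that $u(0)=v(0)=M$ and let
\begin{equation}
\label{level}
\frac{q-p}{q-1}\,M<s<M.
\end{equation}
Then there is no bounded open set $O\ni0$ such that $u>\max\{v,s\}$ on $\partial O$. The same is true with $u$ and $v$ exchanged.
\end{lm}
\begin{proof}
Suppose that such a set exists. By \eqref{ray}, we have $u>s$ on $\overline O$. We take the rescaled solution $z=v_\ell$ defined by \eqref{scaling}, with $\ell<1$ so close to $1$ that
\[
z<u\quad\text{on}\ \partial O\qquad\text{and}\qquad M<z(0)<\frac{q-1}{q-p}\,s.
\]
We set
\[
\theta=\max_{\overline O}\frac{z-s}{u-s}>1.
\]
The maximum is attained on a compact set $K\subseteq O$, where $s<u<z\le z(0)$. The function
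\[
\tau\mapsto\frac{\tau^{q-1}}{(\tau-s)^{p-1}}\qquad\text{is strictly decreasing for}\quad s<\tau<\frac{q-1}{q-p}\,s.
\]
Hence $0<z^{q-1}<\theta^{p-1}\,u^{q-1}$ on $K$, and thus on a compact neighborhood of $K$ in $O$. For small $\varepsilon>0$, the non-trivial Lipschitz function
\[
\varphi=\big(z-s-\theta\,(u-s)+\varepsilon\big)_+\,1_O
\]
is supported in this neighborhood. We insert it in the equations for $z$ and for $\theta\,u$. By monotonicity of $\xi\mapsto|\xi|^{p-2}\,\xi$, we obtain
\[
0\le\int\langle|\nabla z|^{p-2}\,\nabla z-|\theta\,\nabla u|^{p-2}\,\theta\,\nabla u,\nabla\varphi\rangle\,dx=\int\big(z^{q-1}-\theta^{p-1}\,u^{q-1}\big)\,\varphi\,dx<0,
\]
which is a contradiction.
\end{proof}

We can now prove \eqref{shooting}.

\begin{teo}
\label{teo:shooting}
If $\Omega\subseteq\Omega'$ and $u(0)=v(0)$, then $u\equiv v$.
\end{teo}
\begin{proof}
Suppose that $u\not\equiv v$. We fix $s$ as in \eqref{level}, which is a good level for both functions. We will construct infinitely many components of $\{u\not=v\}$ meeting the curve $\Gamma=\{u=s\}$.
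\vskip.2cm\noindent
{\it Step 1: changes of sign.} Let $\sigma\in\{-1,1\}$ and let $O\ni0$ be an open set such that $\sigma\,(u-v)>0$ on $\partial O$. The choice $O=\R^2$ is allowed. We claim that $\sigma\,(u-v)<0$ somewhere in $O\cap\{u>s\}$.

Assume instead that $\sigma\,(u-v)\ge0$ in this open set. If equality held at one of its points belonging to $\mathcal{R}_u$, the two gradients would coincide there. Remark \ref{rem:linear} and Corollary \ref{coro:UC} would then give $u\equiv v$. Hence the inequality is strict at all these points. We choose a good level $s'\in(s,u(0))$ for $u$ and consider the bounded open set
\[
O'=O\cap\{u>s'\}\ni0.
\]
Each point of $\partial O'$ belongs either to $\partial O$ or to $O\cap\{u=s'\}\subseteq\mathcal{R}_u$. Thus $\sigma\,(u-v)>0$ and $u>s$ on $\partial O'$. This contradicts Lemma \ref{lm:top}, and the claim is proved.
\vskip.2cm\noindent
{\it Step 2: a sequence of components.} By Step 1 with $O=\R^2$ and $\sigma=-1$, there is a component $D_1$ of $\{u>v\}$ which meets $\{u>s\}$. Clearly $D_1\subseteq\Omega$.

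Suppose that we have a component $D_n\subseteq\Omega=\Omega\cap\Omega'$ of $\{u\not=v\}$. It does not contain the origin. By Corollary \ref{coro:loop}, there is a bounded open set $O_n\ni0$ with $\partial O_n\subseteq D_n$, and \eqref{ray} gives $O_n\subseteq\Omega$. By Step 1, there is a point of $O_n\cap\{u>s\}$ where the sign of $u-v$ is opposite to that on $D_n$. We call $D_{n+1}$ the component containing this point. It does not meet $\partial O_n$, thus $D_{n+1}\subseteq O_n\subseteq\Omega$.

Since $\partial O_n$ is a compact subset of the open set $D_n$, we have
\[
\sup_{x\in D_{n+1}}|x|\le\max_{x\in\partial O_n}|x|<\sup_{x\in D_n}|x|.
\]
The components $D_n$ are therefore pairwise distinct. Each of them meets $\{u>s\}$ by construction. None of them is contained in $\{u>s\}$, by Lemma \ref{lm:top} applied to $O_n$. Thus they all meet $\Gamma$.
\vskip.2cm\noindent
{\it Step 3: conclusion.} The set $\Gamma\cap\{u=v\}$ is the intersection of the two analytic Jordan curves $\{u=s\}$ and $\{v=s\}$. Hence it is either finite or the whole of $\Gamma$. In both cases, $\Gamma$ meets only finitely many components of $\{u\not=v\}$. This contradicts Step 2.
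\end{proof}

\subsection{Uniqueness}

\begin{teo}[Case $N=2$]
\label{teo:unique}
Let $p,q$ satisfy \eqref{pq}. Every $\Omega\in\mathfrak{S}^2$ has exactly one Steiner symmetric positive solution $u_\Omega$. Every positive solution in $\Omega$ coincides with $u_\Omega$, up to a translation along $\Omega$ when this is a strip. Moreover, \eqref{monotone} holds.
\end{teo}
\begin{proof}
Existence follows from \cite[Theorem 5.1]{BBP}. By Proposition \ref{prop:symmetry}, it is enough to consider Steiner symmetric solutions. Let $u,v$ be two of them, in the sets $\Omega\subseteq\Omega'$, and suppose that $u(0)\le v(0)$. We show that $\Omega=\Omega'$ and $u=v$, which gives both uniqueness and \eqref{monotone}.

We choose $\ell\ge1$ such that $v_\ell(0)=u(0)$. Since $\Omega\subseteq\Omega'\subseteq\ell\,\Omega'$, Theorem \ref{teo:shooting} gives $u\equiv v_\ell$. By comparing the positivity sets, we get $\Omega=\Omega'=\ell\,\Omega'$. The set $\Omega'$ is a neighborhood of the origin different from $\R^2$, so the last equality forces $\ell=1$.
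\end{proof}

\section{Proof of the Main Theorem: multiplicity}
\label{sec:6}

In this section $N\ge3$. We set $d=N-1\ge2$ and write $x=(x',x_N)\in\R^d\times\R$.

\begin{teo}[Case $N\ge3$]
\label{teo:many}
Let $k\ge2$ and $0<\varepsilon\le1$. There exist an ellipsoid $\mathcal{O}\subseteq\R^N$ and an exponent $1<q_0<N/(N-1)$ with the following property. For every $1<q<q_0$ there is $1<p_0<q$ such that, for every $1<p<p_0$, one can find $\Omega\in\mathfrak{S}^N$ for which:
\begin{itemize}
\item[{\it (i)}] $\Omega$ has real analytic boundary, it is invariant under the rotations about the $x_N$ axis and $\mathcal{O}\subseteq\Omega\subseteq(1+\varepsilon)\,\mathcal{O}$;
\item[{\it (ii)}] $\lambda_{p,q}(\Omega)$ has $k$ Steiner symmetric extremals, with pairwise distinct $L^1$ norms.
\end{itemize}
\end{teo}

\subsection{An isoperimetric estimate}
The next lemma quantifies the cost of the rim of a flat set.

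\begin{lm}
\label{lm:rim}
There is $c_0=c_0(N)>0$ with the following property. Let $E\subseteq\R^d\times(-2,2)$ be a bounded set of finite perimeter, and let $2\,g(x')$ be the length of its vertical section above $x'$. Then
\[
P(E)\ge|E|+c_0\,\min\Big\{|E|,\,|E|^\frac{d-1}{d}\Big\}-2\int_{\R^d}(g-1)_+\,dx'.
\]
\end{lm}
\begin{proof}
We set $m=\int_{\R^d}\min\{g,1\}\,dx'$. Then
\[
|E|=2\,m+2\int_{\R^d}(g-1)_+\,dx'\qquad\text{and}\qquad m\ge\frac{|E|}{4},
\]
because $g\le2$. It is thus sufficient to prove that
\begin{equation}
\label{rim}
P(E)-2\,m\ge c\,\min\Big\{m,\,m^\frac{d-1}{d}\Big\},
\end{equation}
for every bounded set of finite perimeter. The quantity $m$ is continuous under $L^1$ convergence of sets. By approximation, we can then suppose that $E$ is a polyhedron with no vertical faces. In this case $g$ is Lipschitz with compact support, and Steiner's inequality reads
\[
P(E)\ge2\int_{\{g>0\}}\sqrt{1+|\nabla g|^2}\,dx',
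\]
see \cite[Chapters 13 \& 14]{Ma}. The function $\sqrt{1+|\nabla g|^2}-\min\{g,1\}$ is non-negative, and it is at least $\frac12\sqrt{1+|\nabla g|^2}$ where $g\le1/2$. Therefore
\[
P(E)-2\,m\ge\int_{\{0<g\le1/2\}}\sqrt{1+|\nabla g|^2}\,dx'\ge\max\Big\{|\{0<g\le1/2\}|,\ c\,|\{g>1/2\}|^\frac{d-1}{d}\Big\}.
\]
For the last term we used the Sobolev inequality in $W^{1,1}(\R^d)$, applied to $\min\{g,1/2\}$. One of the two sets on the right-hand side has measure at least $m/2$, and \eqref{rim} follows.
\end{proof}

\subsection{A family of sets}
We set $K=3\,k\,(6\,d+1)$ and fix $L$ so large that
\begin{equation}
\label{L}
L>2\,d,\qquad\frac{K}{L}\le\varepsilon,\qquad\frac{2\,K\,\pi^{d/2}}{L}\le c_0.
\end{equation}
For $j=1,\dots,k$ we define
\[
R_j=L^{4\,j},\qquad I_j=\left[\left(\frac{R_j}{L}\right)^d,(L\,R_j)^d\right],\qquad I'_j=\left[\frac12\left(\frac{R_j}{L}\right)^d,2\,(L\,R_j)^d\right].
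\]
The intervals $I'_j$ are pairwise disjoint. Our parameters vary in the simplex
\[
\Sigma=\big\{t\in[0,1]^k\,:\,t_1+\dots+t_k=1\big\},
\]
and for $t\in\Sigma$ we consider
\[
\Omega_t=\left\{x\in\R^N\,:\,x_N^2+\frac{|x'|^2}{R_k^3}-K\sum_{j=1}^k\frac{t_j}{R_j}\,e^{-|x'|^2/R_j^2}<1\right\},\qquad
\mathcal{O}=\left\{x\in\R^N\,:\,x_N^2+\frac{|x'|^2}{R_k^3}<1\right\}.
\]
The function defining $\Omega_t$ is analytic and increasing in $|x'|$ and $|x_N|$, with positive radial derivative away from the origin. By \eqref{L}, the set $\Omega_t\in\mathfrak{S}^N$ thus satisfies point {\it (i)} of Theorem \ref{teo:many}. We also record two immediate properties:
\begin{itemize}
\item[(P1)] $\theta\,\overline{\Omega_t}\subseteq\Omega_t$, for every $0<\theta<1$;
\item[(P2)] if $t^n\to t$, then each compact subset of $\Omega_t$ is contained in $\Omega_{t^n}$ for large $n$, and each point outside $\overline{\Omega_t}$ is outside $\Omega_{t^n}$ for large $n$.
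\end{itemize}

\begin{lm}
\label{lm:sets}
There is $1<q_0<N/(N-1)$ such that, for every $1<q<q_0$ and every $t\in\Sigma$:
\begin{itemize}
\item[{\it (i)}] some set $E\subseteq\Omega_t$ satisfies $P(E)<|E|^{1/q}$;
\item[{\it (ii)}] if $E\subseteq\overline{\Omega_t}$ satisfies $P(E)<|E|^{1/q}$, then $|E|\in I_j$ for some $j$ with $t_j>0$.
\end{itemize}
\end{lm}
\begin{proof}
We consider the cylinders
\[
C_j=\left\{|x'|<R_j,\ |x_N|<1+\frac{2\,d}{R_j}\right\},\qquad\text{for which}\qquad\frac{P(C_j)}{|C_j|}=\frac{R_j}{R_j+2\,d}+\frac{d}{R_j}<1.
\]
Here we used that $R_j>2\,d$. We choose $q_0$ so close to $1$ that $P(C_j)<|C_j|^{1/q}$ for all $j$ and all $1<q<q_0$. Given $t\in\Sigma$, there is an index with $t_j\ge1/k$. For $|x'|<R_j$ we have
\[
1-\frac{|x'|^2}{R_k^3}+K\,\frac{t_j}{R_j}\,e^{-|x'|^2/R_j^2}\ge1-\frac{1}{R_j}+\frac{K}{3\,k\,R_j}=1+\frac{6\,d}{R_j}\ge\left(1+\frac{2\,d}{R_j}\right)^2.
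\]
Thus $C_j\subseteq\Omega_t$, and {\it (i)} is proved.

Let $E$ be as in {\it (ii)}. The isoperimetric inequality implies $P(E)\ge|E|^{(N-1)/N}$. Since $1/q>(N-1)/N$, we must have $|E|>1$. In particular, $P(E)<|E|$. We write $|E|=\varrho^d$ and use the notation of Lemma \ref{lm:rim}. The set $\{g>1\}$ has measure at most $|E|$, and on it
\[
g-1\le g^2-1\le K\sum_{j=1}^k\frac{t_j}{R_j}\,e^{-|x'|^2/R_j^2}.
\]
By integrating, we get
\[
\int_{\R^d}(g-1)_+\,dx'\le K\sum_{j=1}^kt_j\,\min\left\{\frac{\varrho^d}{R_j},\,\pi^{d/2}\,R_j^{d-1}\right\}.
\]
If $|E|\not\in I_j$, then either $\varrho<R_j/L$ or $R_j<\varrho/L$. Since $d\ge2$, in both cases the minimum above is at most $\pi^{d/2}\,\varrho^{d-1}/L$. If this happened for every $j$ with $t_j>0$, Lemma \ref{lm:rim} and \eqref{L} would give
\[
P(E)\ge|E|+\left(c_0-\frac{2\,K\,\pi^{d/2}}{L}\right)\varrho^{d-1}\ge|E|,
\]
which is a contradiction.
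\end{proof}

\subsection{Extremals}
We fix $1<q<q_0$. For $1<p<q$ condition \eqref{pq} holds, and $\lambda_{p,q}(\Omega_t)$ is attained since $\Omega_t$ is bounded. We measure the spread of an extremal by
\[
\mathcal{V}(u)=\|u\|_{L^1(\R^N)}^\frac{q}{q-1},\qquad\text{so that}\qquad\mathcal{V}\big(|E|^{-1/q}\,1_E\big)=|E|.
\]

\begin{lm}
\label{lm:windows}
There is $1<p_0<q$ such that the following holds for every $1<p<p_0$ and every $t\in\Sigma$. If $u\ge0$ is an extremal of $\lambda_{p,q}(\Omega_t)$, then $\mathcal{V}(u)\in I'_j$ for some $j$ with $t_j>0$.
\end{lm}
\begin{proof}
Otherwise, there are $p_n\to1$, $t^n\to t\in\Sigma$ and non-negative extremals $u_n$ of $\lambda_{p_n,q}(\Omega_{t^n})$ for which the conclusion fails. Let $\varphi\in C^\infty_0(\Omega_t)$ have unit $L^q$ norm. By Young's inequality, minimality and (P2), we have
\begin{equation}
\label{limsup}
\limsup_{n\to\infty}\int|\nabla u_n|\,dx\le\limsup_{n\to\infty}\left(\frac{1}{p_n}\int|\nabla u_n|^{p_n}\,dx+\frac{p_n-1}{p_n}\,|2\,\mathcal{O}|\right)\le\int|\nabla\varphi|\,dx.
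\end{equation}
Since $q<N/(N-1)$, a subsequence converges in $L^q$ and in $L^1$ to a non-negative function $u\in BV(\R^N)$, with unit $L^q$ norm. By (P2), it vanishes outside $\overline{\Omega_t}$. We call $h>0$ its total variation. By lower semicontinuity and \eqref{limsup}, we have
\[
h\,\|\varphi\|_{L^q(\Omega_t)}\le\int|\nabla\varphi|\,dx,\qquad\text{for every}\ \varphi\in C^\infty_0(\Omega_t).
\]
Let $E\subseteq\overline{\Omega_t}$ have finite perimeter. By (P1), we can apply this inequality to the mollifications of $1_{\theta E}$. By letting $\theta\to1$, we find
\begin{equation}
\label{iso}
h\,|E|^\frac1q\le P(E).
\end{equation}
In particular $h<1$, by Lemma \ref{lm:sets}. The Coarea Formula, \eqref{iso} and H\"older's inequality now give
\[
h=\int_0^{\infty}P(\{u>s\})\,ds\ge h\int_0^\infty|\{u>s\}|^\frac1q\,ds\ge h\int_0^\infty\left(\int_{\{u>s\}}u^{q-1}\,dx\right)ds=h.
\]
Thus equality holds in H\"older's inequality for almost every $s$. Since $q>1$, this forces $u=|E|^{-1/q}\,1_E$ for some $E\subseteq\overline{\Omega_t}$, and then $P(E)=h\,|E|^{1/q}<|E|^{1/q}$. By Lemma \ref{lm:sets}, we get $\mathcal{V}(u)=|E|\in I_j$ for some $j$ with $t_j>0$. For large $n$ along the subsequence, we obtain $\mathcal{V}(u_n)\in I'_j$ and $t^n_j>0$. This is a contradiction.
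\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:many}]
We fix $1<p<p_0$ and define
\[
A_j=\big\{t\in\Sigma\,:\,\lambda_{p,q}(\Omega_t)\ \text{has an extremal}\ u\ge0\ \text{with}\ \mathcal{V}(u)\in I'_j\big\},\qquad j=1,\dots,k.
\]
These sets are closed. Indeed, let $t^n\in A_j$ converge to $t$ and let $u_n$ be corresponding extremals. By (P2), we have
\[
\limsup_{n\to\infty}\int|\nabla u_n|^p\,dx\le\lambda_{p,q}(\Omega_t).
\]
Thus a subsequence converges weakly in $W^{1,p}(\R^N)$, and strongly in $L^q$ and $L^1$. The limit $u\ge0$ vanishes outside $\overline{\Omega_t}$, so that $u\in W^{1,p}_0(\Omega_t)$ by (P1). It is an extremal by lower semicontinuity, and $\mathcal{V}(u)\in I_j'$.

By Lemma \ref{lm:windows}, every $t\in\Sigma$ belongs to some $A_j$ with $t_j>0$. The Knaster-Kuratowski-Mazurkiewicz Lemma \cite{KKM} states that $k$ closed subsets of $\Sigma$ with this property have a common point $t$. The set $\Omega=\Omega_t$ then has non-negative extremals $u_1,\dots,u_k$ with $\mathcal{V}(u_j)\in I'_j$, and their $L^1$ norms are pairwise distinct.

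Finally, we apply to each $u_j$ the Steiner symmetrizations in the $N$ coordinate directions. These preserve the space $W^{1,p}_0(\Omega)$ and the $L^1$ and $L^q$ norms, and they do not increase the $p-$Dirichlet integral, see \cite[Section 3]{BBP}. We obtain $k$ Steiner symmetric extremals with pairwise distinct $L^1$ norms.
\end{proof}

\end{document}
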